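\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\title[Plane curve complements via the normalization]{Cohomology algebra and formality of plane curve complements via residues on the normalization}
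\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cogolludo-Agust\'{\i}n and Matei which presents, by logarithmic forms, the complex cohomology algebra of the complement of an arbitrary reduced plane curve. We also recover its consequences: the algebra is determined by the weak combinatorial type of the curve, and the complement is formal. The generators are obtained by Lagrange interpolation from differentials of the third kind on the normalization. The relations reduce to computing the divisor of a rational function. An example shows that the integral cohomology ring is not combinatorial.
\end{abstract}

\maketitle

\section{Introduction}

The weak combinatorial type $W_\C$ of a reduced curve $\C\subset\PP^2$ records the degrees and genera of its irreducible components, the local branches at each singular point, the component on which each branch lies, and the intersection numbers between branches of different components. It forgets the topological types of the singularities, and it does not determine the fundamental group of the complement $U=\PP^2\setminus\C$.

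Cogolludo-Agust\'{\i}n and Matei~\cite{CM} proved that $W_\C$ does determine the algebra $H^*(U;\CC)$. They gave a presentation by logarithmic forms whose relations hold between the forms themselves, and deduced that $U$ is formal. This extended the results of Arnold, Brieskorn, and Orlik--Solomon for lines~\cite{Arnold,Brieskorn,OS}, and of Cogolludo-Agust\'{\i}n for rational curves~\cite{Cog}.

The proof in~\cite{CM} uses the weight filtration of the log complex of an embedded resolution. The generators are found by a dimension count for ideal sheaves, built from the logarithmic trees of~\cite{Cog}. In positive genus they must then be corrected by solving a linear system, whose compatibility rests on a combinatorial version of Max Noether's theorem. Formality alone has a second proof, by M\u{a}cinic~\cite{Macinic}, which uses minimal models and the $1$-formality theorem of Morgan and Kohno~\cite{Morgan,Kohno}; see also~\cite{Dupont}. More recently, Brown and Dupont~\cite{BD} obtained logarithmic forms with prescribed iterated residues from mixed Hodge theory, with the same ambiguity in positive genus.

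In this paper we prove the presentation (Theorems~\ref{thm-ring} and~\ref{thm-pres}), the combinatorial invariance (Corollary~\ref{cor-wct}), and formality (Theorem~\ref{thm-formal}) with none of these tools. The inputs are the three classical results stated in~\S\ref{sec-classical}. A resolution appears only when we check that the forms are logarithmic, since that notion is defined by means of one.

The argument takes place on the normalization $N$ of $\C$. First, the Gysin sequence shows that a class in $H^2(U)$ is determined by its residue on the smooth part of $\C$. Second, among the differentials on $N$ with simple poles and given real residues, exactly one has purely imaginary periods. This choice is linear, and for the divisor of a function $h$ it gives $dh/h$. Third, if the residues of such a differential $\eta$ add up to zero over each singular point, then $\eta$ is the residue of a unique $2$-form with simple poles along $\C$, namely
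\[
\sum_k \frac{dy}{y-y_k(x)}\wedge \eta|_{y=y_k(x)},
\]
where $y=y_k(x)$ are the sheets of $\C$. Finally, the residue of $d\log F\wedge d\log G$ has the form $dh/h$. It is therefore already normalized, so no correction is needed, and the product is read off from the divisor of $h$.

Each of these devices is classical, and we credit it where it is used. Our contribution is to combine them into a proof of the theorem. The same computation shows, in \S\ref{sec-integral}, that the combinatorial invariance fails over $\ZZ$ and over $\FF_3$.

\section{Settings}

Let $\C=\C_0\cup\dots\cup\C_r$, $r\ge0$, be any reduced curve of degree $d$. Let $C_i$ be an irreducible equation of $\C_i$ and $d_i$ its degree. We do not assume that $\C_0$ is a line. Cohomology has complex coefficients unless stated otherwise.

\subsection{Weak combinatorics}
Let $S$ be the singular set of $\C$, let $\nu:N=N_0\sqcup\dots\sqcup N_r\to\C$ be the normalization, and let $g$ be the sum of the genera of the $N_i$. The local branches at $P\in S$ are the points of $\Delta_P:=\nu^{-1}(P)$. Put $\Delta:=\nu^{-1}(S)$, and identify $N^\circ:=N\setminus\Delta$ with $\C\setminus S$.

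Two branches $\delta,\delta'\in\Delta_P$ of different components have an intersection number $\mu(\delta,\delta')$. If $\delta\notin N_j$, a local equation of $\C_j$, pulled back to $N$, vanishes at $\delta$ to order
\begin{equation}\label{eq-order}
\sum_{\delta'\in\Delta_P\cap N_j}\mu(\delta,\delta').
\end{equation}
The \emph{weak combinatorial type} $W_\C$ consists of the degrees and genera of the components, the set $\Delta$ with its maps to $S$ and to $\{0,\dots,r\}$, and the numbers~$\mu$.

\begin{definition}\label{def-AB}
A vector $z=\sum z_\delta\,\delta\in\CC^\Delta$ is \emph{balanced} if its coefficients add up to zero on each $\Delta_P$. It has \emph{degree zero} if they add up to zero on each $\Delta\cap N_i$. Put
\[
A:=\Big\{a\in\CC^{r+1} \Bigm| \sum a_id_i=0\Big\},\qquad
B:=\{z\in\CC^\Delta \mid z \text{ is balanced of degree zero}\}.
\]
For $i\ne j$ and for $a,b\in A$, define the balanced vectors
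\[
D_{ij}:=\sum_{P\in S}\ \sum_{\substack{\delta\in\Delta_P\cap N_i\\ \delta'\in\Delta_P\cap N_j}}
\mu(\delta,\delta')\,(\delta-\delta')=-D_{ji},
\qquad
\langle a,b\rangle:=\sum_{i<j}(a_ib_j-a_jb_i)\,D_{ij}.
\]
\end{definition}

All these objects are built from $W_\C$. The space $B$ is the cycle space of the incidence graph of components and singular points. The role of this graph in the additive homology of $U$ is well known; see for instance~\cite[\S3]{Yoshinaga}.

\subsection{Three classical results}\label{sec-classical}
\mbox{}
\begin{enumerate}[(I)]
\item \emph{The Gysin sequence}~\cite{Leray}. For a closed smooth complex hypersurface $Y$ in a complex manifold $M$, there is a long exact sequence
\[
H^{k-2}(Y)\xrightarrow{\gamma}H^k(M)\to H^k(M\setminus Y)\xrightarrow{\Res}H^{k-1}(Y)\xrightarrow{\gamma}H^{k+1}(M).
\]
The value of $\gamma(\alpha)$ on a closed oriented submanifold $\Sigma$ transversal to $Y$ is $\int_{\Sigma\cap Y}\alpha$. Suppose that a closed form is locally $\frac{du}{u}\wedge\alpha+\beta$, with $\alpha,\beta$ holomorphic and $u$ an equation of $Y$. Then $\Res$ sends its class to $[\alpha|_Y]$. With $2\pi\ii\,\Res$ in place of $\Res$, the sequence is defined over any coefficient ring, naturally in the ring.

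\item \emph{Abelian differentials}~\cite[Chapter~2]{GH}. On a compact connected Riemann surface, any finite set of residues with sum zero is realized by a meromorphic $1$-form with simple poles at the given points and no other poles. Moreover, $H^1$ is the direct sum of the space of holomorphic $1$-forms and its conjugate. Thus $H^1(N)=\Omega\oplus\overline\Omega$, where $\Omega:=H^0(N,\Omega^1_N)$ has dimension~$g$.

\item \emph{The holomorphic de Rham theorem}~\cite{SerreStein}. On a Stein manifold, every complex cohomology class is represented by a closed holomorphic form. This applies to the affine surface $U$. In particular, $H^k(U)=0$ for $k\ge3$.
\end{enumerate}

\subsection{The cohomology groups and the residue map}
For $a\in A$, put $\sigma_a:=\sum a_i\,dC_i/C_i$, a closed holomorphic $1$-form on $U$. For $\alpha\in H^1(N^\circ)$, let $\rho(\alpha)\in\CC^\Delta$ have coefficients $\frac1{2\pi\ii}\oint_\delta\alpha$, the integral being taken along a small loop around $\delta$. As for any punctured compact surface,
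\begin{equation}\label{eq-punct}
0\to H^1(N)\to H^1(N^\circ)\xrightarrow{\rho}\{\text{vectors of degree zero}\}\to0
\end{equation}
is exact.

\begin{proposition}\label{prop-gysin}
The map $a\mapsto[\sigma_a]$ is an isomorphism $A\to H^1(U)$. The residue along $N^\circ$ is an isomorphism $\Res:H^2(U)\to\rho^{-1}(B)\subset H^1(N^\circ)$.
\end{proposition}

\begin{proof}
Apply (I) to $M=\PP^2\setminus S$ and $Y=N^\circ$. Since $S$ is finite, $H^1(M)=0$, the group $H_2(M)$ is freely generated by a general line, and $H_3(M)$ is generated by small spheres $\Sigma_P$ around the points $P\in S$. The sequence reads
\[
0\to H^1(U)\to\CC^{r+1}\xrightarrow{\gamma}\CC\to H^2(U)\xrightarrow{\Res}H^1(N^\circ)\xrightarrow{\gamma}H^3(M).
\]
The first $\gamma$ is $a\mapsto\sum a_id_i$. Its kernel is $A$ and $\Res[\sigma_a]=a$, which gives the first claim. It is onto, so $\Res$ is injective on $H^2(U)$.

The sphere $\Sigma_P$ meets $N^\circ$ in one small loop around each $\delta\in\Delta_P$. Hence the value of $\gamma(\alpha)$ on $\Sigma_P$ is $2\pi\ii\sum_{\delta\in\Delta_P}\rho(\alpha)_\delta$. So $\alpha$ is in the image of $\Res$ if and only if $\rho(\alpha)$ is balanced.
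\end{proof}

\section{Structure of the cohomology ring}

\subsection{One-forms on the normalization}
By a \emph{logarithmic differential} we mean a meromorphic $1$-form $\eta$ on $N$ whose poles are simple and lie in $\Delta$. Its vector of residues is $\rho(\eta)$. The next lemma recalls the classical \emph{canonical differentials of the third kind}; see for instance~\cite[\S2]{Bruinier}.

\begin{lemma}\label{lem-eta}
There is a linear map $z\mapsto\eta_z$, from vectors of degree zero to logarithmic differentials, such that:
\begin{enumerate}[$(1)$]
\item $\rho(\eta_z)=z$, and $\eta_z$ vanishes on $N_i$ whenever $z$ vanishes on $\Delta\cap N_i$;
\item $\eta_{\dv h}=dh/h$ for every meromorphic function $h$ on $N$ without zeros or poles in $N^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be real. By (II) there is a logarithmic differential $\eta$ with $\rho(\eta)=z$, unique modulo $\Omega$. Its periods around the punctures are imaginary, so $[\eta+\bar\eta]$ is a real class in $H^1(N)$ by~\eqref{eq-punct}. By (II), this class equals $[\theta+\bar\theta]$ for a unique $\theta\in\Omega$. Thus $\eta_z:=\eta-\theta$ is the only logarithmic differential with residues $z$ whose periods on $N^\circ$ are all purely imaginary.

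Uniqueness gives real linearity and (1). It also gives (2), because the periods of $dh/h$ lie in $2\pi\ii\,\ZZ$. Now extend by complex linearity.
\end{proof}

\subsection{Two-forms on the plane}
Let $\cP$ be the space of rational $2$-forms on $\PP^2$ with at most simple poles along $\C$ and no other poles. Near a point of $N^\circ$, such a form is $\psi=\frac{du}{u}\wedge\alpha$, with $u$ an equation of $\C$ and $\alpha$ holomorphic. The restrictions of the forms $\alpha$ glue to the \emph{Poincar\'e residue} $R\psi$, a holomorphic $1$-form on $N^\circ$. By (I), $\Res[\psi]=[R\psi]$.

The form $R\psi$ vanishes on $N_i$ exactly when $\psi$ has no pole along $\C_i$. Since $\PP^2$ has no non-zero regular $2$-form, \emph{the map $R$ is injective}.

Following~\cite{CM}, a form is \emph{log-resolution logarithmic} if its pull-back to an embedded resolution of $\C$ is logarithmic. The forms $\sigma_a$ have this property, being combinations of forms $d\log F$. For $\psi\in\cP$, it means that the pull-back has at most a simple pole along each exceptional curve.

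\begin{proposition}\label{prop-lagrange}
Let $\eta$ be a logarithmic differential with $\rho(\eta)$ balanced. Then $\eta=R\psi$ for a unique $\psi\in\cP$, and $\psi$ is log-resolution logarithmic.
\end{proposition}

\begin{proof}
Choose affine coordinates $(x,y)$ whose line at infinity meets $\C$ in $d$ distinct points, none of them on the lines $x=\text{const}$. Then $S\subset\CC^2$, and $\C$ has an equation $f=\prod_{k=1}^d(y-y_k(x))$. For $x$ outside a finite set $T$, the roots $y_k$ are distinct and locally holomorphic. Write $\eta=c_k(x)\,dx$ on the sheet $y=y_k(x)$, and put
\begin{equation}\label{eq-lagrange}
\psi:=\sum_{k=1}^d\frac{c_k(x)}{y-y_k(x)}\,dy\wedge dx=\frac pf\,dy\wedge dx,
\qquad p:=\sum_{k=1}^d c_k\prod_{l\ne k}(y-y_l).
\end{equation}
Since $dy\wedge dx=d(y-y_k)\wedge dx$, the residue of $\psi$ on each sheet is $\eta$. The sum $p$ does not depend on the numbering of the sheets. It is therefore a polynomial in $y$ whose coefficients are holomorphic on $\CC\setminus T$.

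\emph{There are no vertical poles.} Let $x_0\in T$. Take a point $\delta\in N$ over the line $x=x_0$, and a local coordinate $t$ at $\delta$ with $x-x_0=t^e$. Exactly $e$ sheets tend to $\delta$ as $x\to x_0$. On each of them $(x-x_0)c_k\to\frac1e\res_\delta\eta$, because $dx/(x-x_0)=e\,dt/t$. Hence, coefficient by coefficient,
\[
\lim_{x\to x_0}(x-x_0)\,p=\sum_{P=(x_0,y_P)\in\C}\Big(\sum_{\delta\in\nu^{-1}(P)}\res_\delta\eta\Big)\frac{f(x_0,y)}{y-y_P}=0.
\]
So the singularities at $T$ are removable, and the coefficients of $p$ are entire.

\emph{There is no pole at infinity.} At the $d$ points at infinity, $1/x$ is a local coordinate on $N$ and $\eta$ is holomorphic. Thus $c_k=O(|x|^{-2})$ and $y_k=O(|x|)$, so the coefficient of $y^m$ in $p$ is $O(|x|^{d-3-m})$. By Liouville's theorem, $p$ is a polynomial of total degree at most $d-3$. As $dy\wedge dx$ has a triple pole at infinity, $\psi\in\cP$. Uniqueness is the injectivity of $R$.

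\emph{The form is logarithmic.} Let $E$ be an exceptional curve of a resolution. By uniqueness, $\psi$ does not depend on the coordinates, so we may assume that $E$ lies over the origin. Near $x=0$ the $y_k$ are bounded and $c_k=O(|x|^{-1})$. Hence, on a small bidisc and for any $\e>0$,
\[
|xf|^{\e}\,|p/f|\le\text{const}\cdot\sum_k|x|^{\e-1}\,|y-y_k(x)|^{\e-1}.
\]
The right side is square integrable, as one sees by integrating first in $y$. So $\int|xf|^{2\e}\,\psi\wedge\bar\psi$ is finite on the bidisc, and the same holds on its preimage in the resolution. Let $n$ be the vanishing order of $xf$ along $E$, and $q$ the pole order of $\psi$. Near a general point of $E=\{u=0\}$, the integrand is comparable to $|u|^{2n\e-2q}$. Therefore $q<1+n\e$ for all $\e>0$, and so $q\le1$.
\end{proof}

\begin{remark}
The existence of $\psi$ also follows from adjunction and Rosenlicht's description of regular differentials~\cite[Chapter~IV]{SerreGACC}. The last assertion is a case of~\cite[Proposition~1.15]{BD}. Lagrange interpolation along the sheets is familiar from the converse of Abel's theorem, see~\cite{Weimann}, and the integrability test is the usual one for multiplier ideals.
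\end{remark}

\begin{definition}
For $z\in B$, put $\psi(z):=R^{-1}(\eta_z)$. Put $K:=R^{-1}(\Omega)$. Let $\cV^2_\C$ and $\cK_\C$ be the images of $\psi(B)$ and $K$ in $H^2(U)$, and let $\overline\cK_\C$ be the complex conjugate of $\cK_\C$.
\end{definition}

\subsection{Products and relations}
The function $h$ in the next proof is, up to sign, the tame symbol of $F$ and $G$; see~\cite{Deligne}.

\begin{proposition}\label{prop-prod}
For $a,b\in A$ one has $\langle a,b\rangle\in B$, and $\sigma_a\wedge\sigma_b=\psi(\langle a,b\rangle)$ as $2$-forms.
\end{proposition}

\begin{proof}
By bilinearity, we may assume that $a$ and $b$ have integer entries. Then $\sigma_a=d\log F$ and $\sigma_b=d\log G$ for the rational functions $F=\prod C_j^{a_j}$ and $G=\prod C_j^{b_j}$. Let $h$ be the function on $N$ given on $N_i$ by
\[
h_i:=G^{a_i}/F^{b_i}=\prod_{j\ne i}C_j^{\,a_ib_j-a_jb_i}.
\]
It has no zeros or poles in $N^\circ$, and $\dv h=\langle a,b\rangle$ by~\eqref{eq-order}. This balanced vector therefore has degree zero, so it lies in $B$.

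Near a point of $\C_i\setminus S$, write $F=u^{a_i}F'$ and $G=u^{b_i}G'$, with $u$ an equation of $\C_i$ and $F',G'$ units. Then
\[
\sigma_a\wedge\sigma_b=\frac{du}{u}\wedge d\log h_i+d\log F'\wedge d\log G'.
\]
So $\sigma_a\wedge\sigma_b$ lies in $\cP$. Its residue is $dh/h$, which is $\eta_{\langle a,b\rangle}$ by Lemma~\ref{lem-eta}(2). The injectivity of $R$ finishes the proof.
\end{proof}

We can now describe the ring for an arbitrary curve.

\begin{theorem}\label{thm-ring}
For every reduced plane curve $\C$, one has $H^k(U)=0$ for $k\ge3$, and
\[
H^2(U)=\cV^2_\C\oplus\cK_\C\oplus\overline\cK_\C,\qquad \dim\cK_\C=\dim\overline\cK_\C=g.
\]
The maps $a\mapsto[\sigma_a]$ and $z\mapsto[\psi(z)]$ are isomorphisms $A\to H^1(U)$ and $B\to\cV^2_\C$. Under them, the cup product of classes of degree one is $(a,b)\mapsto\langle a,b\rangle$.
\end{theorem}

\begin{proof}
By~\eqref{eq-punct}, (II), and Lemma~\ref{lem-eta}(1),
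\[
\rho^{-1}(B)=\{[\eta_z]\mid z\in B\}\oplus\Omega\oplus\overline\Omega,
\]
and the first summand is a copy of $B$. The isomorphism $\Res$ of Proposition~\ref{prop-gysin} sends $[\psi(z)]$ to $[\eta_z]$, and $\cK_\C$ onto $\Omega$. It sends $\overline\cK_\C$ onto $\overline\Omega$, since $2\pi\ii\,\Res$ is real. The remaining statements are (III) and Propositions~\ref{prop-gysin} and~\ref{prop-prod}.
\end{proof}

\begin{corollary}\label{cor-wct}
The graded algebra $H^*(U;\CC)$ is determined by $W_\C$. \qed
\end{corollary}

The presentation of~\cite{CM} amounts to choosing generators of $B$ when $\C$ contains a transversal line.

\begin{notation}\label{not-gen}
Suppose that $\C_0$ is a line meeting the rest of $\C$ in $d-1$ distinct points. For $1\le i\le r$, write $\C_i\cap\C_0=\{P^i_1,\dots,P^i_{d_i}\}$. Let $e_{i,k}\in\CC^\Delta$ be the branch of $\C_i$ at $P^i_k$ minus the branch of $\C_0$ at that point. For a branch $\delta\in N_i$ at a point of $S\setminus\C_0$, put $\hat\delta:=\delta-e_{i,1}$. Define
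\[
\sigma_i:=d\log\frac{C_i}{C_0^{d_i}},\qquad
\psi_P^{\delta_1,\delta_2}:=\psi(\hat\delta_1-\hat\delta_2),\qquad
\psi_\infty^{i,k}:=\psi(e_{i,1}-e_{i,k}),
\]
where $P\in S\setminus\C_0$, $\delta_1,\delta_2\in\Delta_P$, and $2\le k\le d_i$. The arguments of $\psi$ are balanced and have degree zero.
\end{notation}

These forms are log-resolution logarithmic by Proposition~\ref{prop-lagrange}. By Lemma~\ref{lem-eta}(1), the poles of $\psi_\infty^{i,k}$ lie on $\C_0\cup\C_i$. Likewise, if $\delta_1\in N_i$ and $\delta_2\in N_j$, the poles of $\psi_P^{\delta_1,\delta_2}$ lie on $\C_0\cup\C_i\cup\C_j$.

\begin{theorem}[Cogolludo-Agust\'{\i}n and Matei]\label{thm-pres}
In the situation of Notation~\ref{not-gen}, one has $H^*(U)=\cV_\C\oplus\cK_\C\oplus\overline\cK_\C$, where $\cV_\C$ is the subalgebra generated by the classes of the forms $\sigma_i$, $\psi_P^{\delta_1,\delta_2}$, and $\psi_\infty^{i,k}$. The following identities hold between $2$-forms, the last one for $i\neq j$:
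\begin{gather}
\psi_P^{\delta_1,\delta_2}+\psi_P^{\delta_2,\delta_1}=0,\qquad
\psi_P^{\delta_1,\delta_2}+\psi_P^{\delta_2,\delta_3}+\psi_P^{\delta_3,\delta_1}=0,\label{eq-rel1}\\
\sigma_i\wedge\sigma_j=\sum_{P\in\C_i\cap\C_j}\ \sum_{\substack{\delta_1\in\Delta_P\cap N_i\\ \delta_2\in\Delta_P\cap N_j}}
\mu(\delta_1,\delta_2)\,\psi_P^{\delta_1,\delta_2}
+d_j\sum_{k=2}^{d_i}\psi_\infty^{i,k}-d_i\sum_{k=2}^{d_j}\psi_\infty^{j,k}.\label{eq-rel2}
\end{gather}
Together with graded commutativity and vanishing in degrees $\ge3$, they form a complete system of relations for $\cV_\C$.
\end{theorem}

\begin{proof}
The identities~\eqref{eq-rel1} hold because $\psi$ is linear. By Proposition~\ref{prop-prod}, the left side of~\eqref{eq-rel2} is the image under $\psi$ of
\begin{equation}\label{eq-div}
D_{ij}-d_jD_{i0}+d_iD_{j0}.
\end{equation}
We have $D_{i0}=\sum_k e_{i,k}$, and the numbers $\mu$ in~\eqref{eq-rel2} add up to $d_id_j$ by B\'ezout's theorem. So the right side is the image of
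\[
D_{ij}-d_id_j(e_{i,1}-e_{j,1})+d_j(d_ie_{i,1}-D_{i0})-d_i(d_je_{j,1}-D_{j0}),
\]
which is the same vector.

Fix a branch $\delta_P$ at each $P\in S\setminus\C_0$. The relations express every element of degree two through the $\psi_P^{\delta_P,\delta}$ with $\delta\ne\delta_P$ and the $\psi_\infty^{i,k}$. By Theorem~\ref{thm-ring}, it remains to show that the vectors $\hat\delta_P-\hat\delta$ and $e_{i,1}-e_{i,k}$ form a basis of $B$.

Call a branch \emph{free} if it is one of these $\delta\ne\delta_P$, or the branch of $\C_i$ at some $P^i_k$ with $k\ge2$. Each of our vectors has coefficient $-1$ at its own free branch and $0$ at the other free branches. So it suffices to check that a vector $z\in B$ vanishing at all free branches is zero. Being balanced, $z$ vanishes over every point other than the $P^i_1$. Hence $z=\sum_i\lambda_ie_{i,1}$. Its degree on $N_i$ is $\lambda_i$, so $z=0$.
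\end{proof}

\begin{remark}
The generators constructed in~\cite[\S3]{CM} have residues on $N$ with the same poles as ours. Since $R$ is injective, they agree with ours up to sign conventions and modulo $K$, which is the space called $K_\C$ there. Thus the condition of imaginary periods provides the compatible representatives which are obtained in~\cite{CM} by solving a linear system.
\end{remark}

\section{Formality of the complement}

Let $\mathcal E(U)$ be the differential graded algebra of smooth complex forms on $U$. The space $U$ is \emph{formal} if a chain of multiplicative quasi-isomorphisms joins $\mathcal E(U)$ to $H^*(U)$ with the zero differential. As in Brieskorn's argument for hyperplanes~\cite{Brieskorn}, a single map will do.

\begin{theorem}\label{thm-formal}
For every reduced plane curve, there is an algebra of closed holomorphic forms on $U$ which maps isomorphically onto $H^*(U)$. In particular, $U$ is formal.
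\end{theorem}

\begin{proof}
By (III), there is a space $L$ of holomorphic $2$-forms on $U$ which maps isomorphically onto $\overline\cK_\C$. Consider the graded space of closed forms
\[
\mathcal H:=\CC\ \oplus\ \{\sigma_a\mid a\in A\}\ \oplus\ \big(\psi(B)\oplus K\oplus L\big).
\]
By Theorem~\ref{thm-ring}, it maps isomorphically onto $H^*(U)$. Products of two $1$-forms lie in $\psi(B)$ by Proposition~\ref{prop-prod}. Products of degree at least three vanish, being holomorphic forms on a surface. So $\mathcal H$ is a subalgebra, and $H^*(U)\cong\mathcal H\subset\mathcal E(U)$ is a multiplicative quasi-isomorphism.
\end{proof}

\begin{remark}
The map in~\cite[\S4]{CM} is stated with the $C^\infty$ log complex as target, and it represents $\overline\cK_\C$ by the conjugates $\bar\kappa$ of the forms $\kappa\in K$. For $g>0$ that choice is not multiplicative beyond degree two, since $\kappa\wedge\bar\kappa\ne0$ for $\kappa\neq0$. This is why we use $L$ and the target $\mathcal E(U)$. Our map takes logarithmic values on every summand except $\overline\cK_\C$, where we make no such claim.
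\end{remark}

A character $\chi$ of $\pi_1(U)$ is determined by its values on the meridians of the $\C_i$. So the jumping loci $\{\chi\mid\dim H^q(U;\CC_\chi)\ge k\}$ are subvarieties of $(\CC^*)^{r+1}$. The last consequence announced in~\cite{CM} now follows in the way indicated there.

\begin{corollary}
The irreducible components of the jumping loci which contain the trivial character are determined by $W_\C$.
\end{corollary}

\begin{proof}
These components are determined by the germ of the locus at the trivial character. As $U$ is formal, $\pi_1(U)$ is $1$-formal. By~\cite[Theorem~A]{DPS}, the germ for $q=1$ is then the image, under $a\mapsto(e^{2\pi\ii\,a_j})_j$, of the germ at $0$ of
\[
\{a\in A\mid \dim H^1(H^*(U),[\sigma_a]\cup\cdot\,)\ge k\}.
\]
This set is determined by $W_\C$, by Theorem~\ref{thm-ring}. The case $q=2$ follows, because for $\chi\ne1$ the difference $\dim H^2(U;\CC_\chi)-\dim H^1(U;\CC_\chi)$ is the Euler characteristic of $U$. The other degrees are trivial.
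\end{proof}

\section{Examples}

\subsection{The interpolation formula for a nodal cubic}
Let $f=x^3+y^3-xy$, with normalization $x=t/(1+t^3)$, $y=tx$. The branches $\delta,\delta'$ at the node are $t=0$ and $t=\infty$. Here $A=0$, $g=0$, and $B$ is spanned by $z=\delta-\delta'$. One finds $\eta_z=dt/t=-dx/f_y$. The sum in~\eqref{eq-lagrange} is then the partial fraction expansion of $-1/f$ in the variable $y$. So $H^2(U)$ is spanned by the class of $\psi(z)=dx\wedge dy/f$.

\subsection{The integral cohomology ring is not combinatorial}\label{sec-integral}
For $\zeta^3=1$, consider the curve formed by a transversal line $\C_0$ and by
\[
C_1=Y+Z,\quad C_2=X+Z,\quad C_3=X+\zeta Y,\quad C_4=X^3+Y^3+Z^3.
\]
The lines $\C_1,\C_2,\C_3$ are not concurrent, and they are tangent to the cubic at distinct flexes $p_1,p_2,p_3$. So the combinatorics does not depend on $\zeta$. The flexes are collinear exactly when $\zeta=1$. Without $\C_0$, this is Artal Bartolo's Zariski pair~\cite{Artal}, which is interpreted through torsion divisors in~\cite{ABST}. We claim that
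\[
\cup:\textstyle\bigwedge^2H^1(U;\FF_3)\to H^2(U;\FF_3)
\]
is injective if and only if $\zeta\ne1$.

Let $s_i$ be the reduction of the integral class $[\sigma_i]/2\pi\ii$. Since $d_0=1$, the proof of Proposition~\ref{prop-gysin} works over $\FF_3$. So $s_1,\dots,s_4$ is a basis of $H^1(U;\FF_3)$, and the residue is injective on $H^2(U;\FF_3)$. The group $H^1(N^\circ;\ZZ)$ is torsion free. Hence, by the proof of Proposition~\ref{prop-prod}, the residue of $s_i\cup s_j$ is the reduction of $[dh/h]/2\pi\ii$, where $\dv h$ is~\eqref{eq-div}. Such a class vanishes modulo $3$ exactly when $h$ is a cube. Thus $\xi=\sum_{i<j}c_{ij}\,s_i\wedge s_j$, with $c_{ij}\in\ZZ$, is in the kernel if and only if the corresponding combination of the divisors~\eqref{eq-div} is three times a principal divisor.

The nodes $\C_i\cap\C_j$ force $3\mid c_{ij}$ for $i<j\le3$, so $\xi=s_4\wedge\sum_{i\le3} n_is_i$. The points of $\C_4\cap\C_0$ force $3\mid\sum n_i$, so we may take $\sum n_i=0$. The divisor is now divisible by $3$. This suffices on the lines, and on the cubic the condition is that $\sum n_ip_i$ be principal. Up to sign, order, and multiples of $3$, the non-zero choices are $n=(1,-1,0)$ and $n=(1,1,-2)$. The first never gives a principal divisor. The second does if and only if $p_1+p_2+p_3$ is equivalent to the line section $3p_3$, that is, if and only if the flexes are collinear. This proves the claim.

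Since $H^2(U;\ZZ)\otimes\FF_3$ injects into $H^2(U;\FF_3)$, the integral rings for $\zeta=1$ and $\zeta\ne1$ are not isomorphic either. So Corollary~\ref{cor-wct} does not extend to integer coefficients, although it is quoted in that form in~\cite[\S3.1]{CMa}.

\end{document}
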